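# Faithful tropicalizations of abelian varieties by products of ample line bundles

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $A$ be an abelian variety over a complete, algebraically closed, nontrivially valued nonarchimedean field, and let $\Sigma$ be its canonical skeleton. We determine when a tensor product of two arbitrary ample line bundles tropicalizes $\Sigma$ faithfully. Such a product always gives a unimodular tropicalization. It gives a faithful one if and only if there is no nonzero tropical abelian subvariety of $\Sigma$ on which the two factors induce the same principal polarization. We also describe all fibers of the tropical theta map. In particular, every product of three ample line bundles gives a faithful tropicalization. For a single ample line bundle we prove a sufficient condition in terms of a covering radius, with the optimal constant. The main ingredient is a rigidity theorem for the difference of two translates of a tropical Riemann theta function.

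## 1. Introduction

On an abelian variety, the cube of an ample line bundle is very ample by the theorem of Lefschetz. Ohbuchi [Oh] determined when the square is very ample. Products of different ample line bundles were studied by Sasaki [Sa] and by Bauer and Szemberg [BS].

Kawaguchi and Yamaki [KY1, Theorem 1.1] found a tropical counterpart of the first of these results. They proved that the $d$th power of an ample line bundle faithfully tropicalizes the canonical skeleton if $d\ge\max\{3,2(n-1)!\}$, where $n$ is the dimension of the skeleton. We replace this bound by a necessary and sufficient condition. It applies to every product of at least two ample line bundles, including products whose polarization is primitive.

### 1.1. Main results and ideas of proofs

#### 1.1.1. Faithful tropicalizations

Let $A$ be an abelian variety over a field $k$ as in the abstract. Its canonical skeleton $\Sigma\subseteq A^{\rm an}$ is a tropical abelian variety. An ample line bundle $\tilde L$ induces a polarization on $\Sigma$, and tensor products correspond to sums of polarizations.

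Nonzero sections $s_0,\dots,s_m$ of $\tilde L$ define a map $\Sigma\to\mathbb{TP}^m$. Following [KY1], we say that $\tilde L$ *admits a unimodular tropicalization* if this map is unimodular for some sections without common zeros. If the map can also be made injective, then $\tilde L$ *admits a faithful tropicalization*. Subvarieties and degrees are defined in Section 2.

**Theorem 1.1.** *Let $\tilde L_1,\tilde L_2$ be ample line bundles on $A$, inducing polarizations $Q_1,Q_2$ on $\Sigma$. Then $\tilde L=\tilde L_1\otimes\tilde L_2$ admits a unimodular tropicalization, and the following are equivalent.*

1. *$\tilde L$ admits a faithful tropicalization.*
2. *Some sections of $\tilde L$ define an injective map on $\Sigma$.*
3. *There is no nonzero tropical abelian subvariety of $\Sigma$ on which $Q_1$ and $Q_2$ restrict to the same principal polarization.*
4. *Every nonzero tropical abelian subvariety $Y\subseteq\Sigma$ satisfies $\deg((Q_1+Q_2)|_Y)>2^{\dim Y}$.*

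**Corollary 1.2.**

1. *Every tensor product of three or more ample line bundles admits a faithful tropicalization.*
2. *The square of an ample line bundle admits a faithful tropicalization if and only if $\Sigma$, polarized by that line bundle, has no nonzero principally polarized direct factor.*

Taking equal factors settles the problem for all powers $d\ge2$. The tropical form of (1) answers the question in [KY1, §4.2].

#### 1.1.2. Faithful embeddings

Theorem 1.1 comes from a description of the map $\varphi_Q$ defined by the tropical theta functions of $Q=Q_1+Q_2$. Each subvariety excluded in condition (3) determines a reflection. Theorem 3.1 shows that these reflections, together with the identity, form a group $(\mathbb Z/2)^r$ whose orbits are exactly the fibers of $\varphi_Q$.

To prove this, we attach to each $Q_i$ and each point $z$ a periodic piecewise affine function $\delta^i_z$. Up to an affine function, it is the difference of two translates of the Riemann theta function of $Q_i$. If $\varphi_Q(x)=\varphi_Q(y)$, then $\delta^1_{x-y}$ and $\delta^2_{x-y}$ agree up to a translation and a constant.

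In the classical setting one would now compare irreducible components of divisors. Tropical divisors have no unique factorization, and parts of their facets can cancel. We instead use descent arguments on lattice vectors to recover the periods of $\delta_z$ (Proposition 4.3) and then the inner product (Theorem 4.5).

#### 1.1.3. A single line bundle

A polarization need not be a sum of two others. For an arbitrary polarization $Q$, let $\mu(Q)$ be the covering radius of its Voronoi cell with respect to the character lattice (see Section 3).

**Theorem 1.3.** *Let $\tilde L$ be ample and basepoint free, with polarization $Q$ on $\Sigma$. If $\mu(Q)\le\frac12$, then $\tilde L$ admits a unimodular tropicalization. If $\mu(Q)<\frac12$, then it admits a faithful one.*

The second assertion fails for $\mu(Q)=\frac12$. Unlike Theorem 1.1, this result gives only a sufficient condition.

### 1.2. Related works

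We use the generators for tropical theta functions due to Mikhalkin–Zharkov [MZ] and Sumi [Su], the tropicalization of theta functions in [FRSS], and the lifting theorem of [KY1]. The use of Voronoi cells to study unimodularity also comes from [KY1]. Multiplying oppositely twisted theta functions is the classical device behind the results of Lefschetz and [Oh, Sa, BS]. It appears tropically, for proportional polarizations, in [KY1, §5].

For twice an indecomposable principal polarization, our group of reflections is $\{\pm1\}$. In dimension two this is the Kummer map studied in [KY2]. Proposition 4.3 is related to Magazinov's theorem [Ma] that a Voronoi cell is reducible if its facet vectors lie in a union of two hyperplanes. We do not use that theorem. The statement of Theorem 1.3 is modelled on the role of $\frac12$ for the basepoint-freeness threshold of Jiang and Pareschi [JP].

### 1.3. Organization of this paper

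Section 2 fixes notation. Section 3 states the tropical results, which are proved in Sections 4 and 5. Section 6 transfers them to abelian varieties.

## 2. Tropical theta functions and Voronoi cells

### 2.1. Notation

Let $M$ and $N$ be dual free $\mathbb Z$-modules of rank $n$. Put $V=N_{\mathbb R}$ and $V^*=M_{\mathbb R}$. Let $P\subseteq V$ be a lattice (denoted $M'$ in [KY1]), and let $X=V/P$, with integral structure $N$.

For an inner product $Q$ on $V$, write $Q(v)=Q(v,v)$ and define $\lambda\colon V\to V^*$ by $\lambda v=Q(v,\cdot)$. We call $Q$ a *polarization* if $\lambda P\subseteq M$. Its *degree* is $[M:\lambda P]$, and it is *principal* if the degree is $1$.

A *tropical abelian subvariety* of $X$ is a subtorus $Y=W/(P\cap W)$, where the subspace $W$ is spanned both by $P\cap W$ and by $N\cap W$. The dual of $N\cap W$ is the restriction $M|_W$. Thus $Q$ restricts to a polarization of $Y$, of degree
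$$\deg(Q|_Y)=[\,M|_W:\lambda(P\cap W)|_W\,].$$
This is a fixed positive multiple of $\det(Q|_W)$. For $s=\dim Y>0$, Minkowski's determinant inequality therefore gives
$$\deg((Q_1+Q_2)|_Y)^{1/s}\ge\deg(Q_1|_Y)^{1/s}+\deg(Q_2|_Y)^{1/s},\tag{2.1}$$
with equality exactly when $Q_1|_W$ and $Q_2|_W$ are proportional.

A piecewise $\mathbb Z$-affine map $X\to\mathbb R^m\subseteq\mathbb{TP}^m$ is *unimodular* if, on each maximal cell, its linear part $N\to\mathbb Z^m$ is split injective. It is a *faithful embedding* if it is also injective. It is then a homeomorphism onto its image, since $X$ is compact.

### 2.2. Voronoi cells

Let $Q$ be any inner product on $V$. For $c\in V^*$ and a nonempty locally finite set $E\subseteq V$, put
$$f_c(v)=\tfrac12Q(v)+\langle c,v\rangle,\qquad \theta_E(c)=\min_{v\in E}f_c(v).$$
The function $\theta_E$ is concave and piecewise affine. Its *slopes*, meaning its linear parts on open sets where it is affine, lie in $E$. We have
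$$f_c(u+v)=f_c(u)+f_c(v)+Q(u,v)=f_c(u)+f_{c+\lambda u}(v),\tag{2.2}$$
$$\theta_E(c+\lambda u)=\theta_{E+u}(c)-f_c(u),\qquad\theta_E(-c)=\theta_{-E}(c).\tag{2.3}$$

The polytope $\mathsf C=\{c:\theta_P(c)=0\}$ is the image under $\lambda$ of the Voronoi cell of $P$. It satisfies $\mathsf C=-\mathsf C$, and its $\lambda P$-translates tile $V^*$. By (2.2),
$$u\text{ minimizes }f_c\text{ on }u+P\iff c+\lambda u\in\mathsf C.\tag{2.4}$$

A nonzero $p\in P$ is *relevant* if $Q(r,p-r)<0$ for all $r\in P\setminus\{0,p\}$. The relevant vectors are primitive and form a finite set $R=-R$. By Voronoi's theorem [CS, Ch. 21], the facets of $\mathsf C$ are the sets
$$F_p=\{c\in\mathsf C:f_c(p)=0\}\qquad(p\in R).$$
The facet $F_p$ is symmetric about $-\lambda p/2$. For $c$ in its relative interior, the minimizers of $f_c$ on $P$ are exactly $0$ and $p$. The corner locus of $\theta_P$ is the union of the $\lambda P$-translates of these facets.

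**Lemma 2.1.** *Let $P'\subseteq P$ be a subgroup and $r\in P\setminus P'$. There is $p\in R\setminus P'$ with $Q(p,r-p)\ge0$. In particular, $R$ generates $P$.*

*Proof.* Write $r=\sum p_i$ with nonzero $p_i\in P$ so that $\sum Q(p_i)$ is minimal and, subject to this, the number of terms is maximal. Merging two terms cannot lower the sum, so $Q(p_i,p_j)\ge0$. Each $p_i$ is relevant, since otherwise it could be split without raising the sum. Take for $p$ a term outside $P'$. ∎

### 2.3. Tropical theta functions

Let $Q$ be a polarization of degree $D$. A *theta function for $Q$* is a concave piecewise $\mathbb Z$-affine function $\vartheta\colon V\to\mathbb R$ such that
$$\vartheta(x+u)=\vartheta(x)-Q(x,u)-\tfrac12Q(u)\qquad(u\in P).$$
After a translation of $X$, these are the nontrivial regular sections of any given tropical line bundle with polarization $Q$ [KY1, §4.5]. For $b\in M/\lambda P$, put
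$$\vartheta_b(x)=\theta_{\lambda^{-1}b+P}(\lambda x)=\min_{v\in\lambda^{-1}b+P}\bigl(Q(x,v)+\tfrac12Q(v)\bigr).$$

**Theorem 2.2** ([MZ, Remark 5.5], [Su, Theorem 36]). *Every theta function for $Q$ has the form $\min_b(\vartheta_b+a_b)$ with $a_b\in\mathbb R\cup\{+\infty\}$.*

Let $\varphi_Q=(\vartheta_b)_b\colon X\to\mathbb{TP}^{D-1}$. By Theorem 2.2, for $x,y\in V$,
$$\varphi_Q(x)=\varphi_Q(y)\iff\vartheta(x)-\vartheta(y)\text{ is the same for all theta functions }\vartheta\text{ for }Q.\tag{2.5}$$

When two inner products $Q_1,Q_2$ are given, an index $i$ marks the objects attached to $Q_i$, and $j$ denotes the other index. Suppose that $Q_1,Q_2$ are polarizations and $Q=Q_1+Q_2$. For $c\in V^*$ and $m\in M$, set
$$\Theta_{c,m}(x)=\theta^1_P(\lambda_1x+c+m)+\theta^2_P(\lambda_2x-c)+\langle m,x\rangle.\tag{2.6}$$
This function is concave, with slopes in $\lambda_1P+\lambda_2P+m\subseteq M$. By (2.3), it is a theta function for $Q$.

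## 3. Faithful embeddings of tropical abelian varieties

### 3.1. Main results

Let $Q=Q_1+Q_2$ be a sum of two polarizations. Call a tropical abelian subvariety $Y=W/(P\cap W)$ *exceptional* if $Q_1|_W=Q_2|_W$ and this polarization of $Y$ is principal. We include $Y=0$. Let $\iota_Y$ be the $Q$-isometry of $V$ that is $-1$ on $W$ and $+1$ on its $Q$-orthogonal complement.

**Theorem 3.1.** *Let $Q=Q_1+Q_2$ be a sum of two polarizations of $X$.*

1. *The map $\varphi_Q$ is unimodular.*
2. *The maps $\iota_Y$, for $Y$ exceptional, descend to $X$ and form a finite group $G\cong(\mathbb Z/2)^r$. The fibers of $\varphi_Q$ are the $G$-orbits.*
3. *The map $\varphi_Q$ is a faithful embedding if and only if $0$ is the only exceptional subvariety. This holds if and only if $\deg(Q|_Y)>2^{\dim Y}$ for all $Y\ne0$.*

Part (3) follows from (1), (2) and (2.1). For an arbitrary polarization, define
$$\mu(Q)=\min\{t\ge0: t\mathsf C+M=V^*\}.$$

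**Theorem 3.2.** *Let $Q$ be a polarization of $X$.*

1. *If $\mu(Q)\le\frac12$, then $\varphi_Q$ is unimodular.*
2. *If $\mu(Q)<\frac12$, then $\varphi_Q$ is also injective.*

### 3.2. Examples

**Example 3.3.** Let $P=N=\mathbb Z^2$, and let $Q_1$ be the standard inner product. The nonzero subvarieties on which $Q_1$ is principal are $X$ and the two coordinate circles.

- For $Q_2=\left(\begin{smallmatrix}2&1\\1&2\end{smallmatrix}\right)$, none of them is exceptional. So $Q_1+Q_2$, of type $(1,8)$, gives a faithful embedding.
- For $Q_2=\left(\begin{smallmatrix}1&1\\1&2\end{smallmatrix}\right)$, only the first circle is exceptional. The sum has type $(1,5)$, and its theta map identifies exactly the points $(x_1,x_2)$ and $(-x_1-x_2,x_2)$.

**Example 3.4.** Fix a Euclidean lattice $(P,Q)$ with basis $u_1,\dots,u_n$. For an integer $\ell\ge2$, choose the integral structure $M=\lambda(P+\mathbb Z\sum_i\ell^{-i}u_i)$. Then $Q$ has type $(1,\dots,1,\ell^n)$, and $\mu(Q)\to0$ as $\ell\to\infty$. So Theorem 3.2 applies for large $\ell$.

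On the other hand, a polarization of degree $2$ on a circle has $\mu=\frac12$, and its theta map to $\mathbb R$ cannot be injective.

## 4. Proof of the injectivity and the description of the fibers

Subsections 4.1–4.3 involve only the lattice $P\subseteq V$ and inner products on $V$. The integral structure plays no role there.

### 4.1. Differences of theta functions

Fix $z\in V$ and put
$$\delta_z=\theta_{z+P}-\theta_P.$$
Call $\gamma\in z+P$ *strict* if it is the unique shortest vector of $\gamma+2P$. Equivalently,
$$Q(\beta,\gamma-\beta)<0\qquad\text{for all }\beta\in z+P,\ \beta\ne\gamma.\tag{4.1}$$
Let $S$ be the set of strict vectors in $z+P$.

**Lemma 4.1.** *For every $\beta\in z+P$ there is $\gamma\in S$ with $Q(\gamma,\beta-\gamma)\ge0$.*

*Proof.* We use induction on $Q(\beta)$. If $\beta$ is strict, take $\gamma=\beta$. Otherwise $\beta+2P$ has a shortest vector $\beta-2q$ with $0\ne q\in P$. The midpoint $\beta-q$ is strictly shorter than $\beta$. By induction, $\beta-q=\gamma+p$ with $\gamma\in S$, $p\in P$ and $Q(\gamma,p)\ge0$.

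The vector $\beta-2q=\gamma+(p-q)$ is shortest in its class modulo $2P$, and this class contains $\gamma-(p-q)$. Hence $Q(\gamma,q)\ge Q(\gamma,p)$. It follows that $Q(\gamma,\beta-\gamma)=Q(\gamma,p+q)\ge0$. ∎

**Lemma 4.2.**

1. *The function $\delta_z$ is $\lambda P$-periodic, and it is concave on $\mathsf C$. For $\beta\in z+P$ we have $\delta_z(-\lambda\beta-c)=-\delta_z(c)$.*
2. *We have $\theta_S\le\delta_z$ on $V^*$, with equality on $\mathsf C$.*
3. *The set of slopes of $\delta_z$ is $S$.*

*Proof.* Part (1) follows from (2.3) and the equality $\delta_z=\theta_{z+P}$ on $\mathsf C$.

For (2), let $\beta$ minimize $f_c$ on $z+P$, and take $\gamma$ as in Lemma 4.1. By (2.2),
$$\theta_{z+P}(c)=f_c(\beta)\ge f_c(\gamma)+f_c(\beta-\gamma)\ge\theta_S(c)+\theta_P(c).$$
On $\mathsf C$ we also have $\delta_z=\theta_{z+P}\le\theta_S$.

By (1) and (2), every slope lies in $S$. Conversely, let $\gamma\in S$ and $c=-\lambda\gamma/2$, so that $f_c(v)=\frac12Q(v,v-\gamma)$. By (4.1), the unique minimizer of $f_c$ on $z+P$ is $\gamma$, and its unique minimizer on $P$ is $0$. So $\delta_z$ has slope $\gamma$ near $c$. ∎

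### 4.2. Periods

Let $W$ be the linear span of $S$. Let $H\subseteq P\cap W$ be the group generated by the differences of elements of $S$.

**Proposition 4.3.** *The group of periods of $\delta_z$ is $\lambda(H+W^\perp)$. Moreover, $H=P\cap W$ is a lattice in $W$, and $P=H\oplus(P\cap W^\perp)$.*

*Proof.* The elements of $\lambda H$ are periods. So are those of $\lambda W^\perp$, because all slopes lie in $W$.

Conversely, let $\lambda r$ be a period. We may assume that $r$ is shortest in $r+H$, and we must show that $r\perp S$. Suppose not, and choose $\gamma\in S$ shortest with $Q(\gamma,r)\ne0$. Replacing $r$ by $-r$ if necessary, assume that $Q(\gamma,r)<0$.

Put $c=-\lambda(\gamma+r)/2$. Then $-\lambda\gamma-c=c+\lambda r$, so Lemma 4.2(1) gives $\delta_z(c)=0$. By Lemma 4.2(2), some $\gamma'\in S$ has $f_c(\gamma')\le0$. This means that
$$Q(\gamma',\gamma'-\gamma)\le Q(\gamma',r).$$
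Hence $\gamma'\ne\gamma$, and then $Q(\gamma',r)>0$ by (4.1). Since $\gamma'-\gamma\in H$, the choice of $r$ gives $Q(\gamma'-\gamma)\ge2Q(r,\gamma'-\gamma)$. Therefore
$$
\begin{aligned}
Q(\gamma')-Q(\gamma)&=2Q(\gamma',\gamma'-\gamma)-Q(\gamma'-\gamma)\\
&\le2Q(\gamma',r)-2Q(r,\gamma'-\gamma)=2Q(r,\gamma)<0.
\end{aligned}
$$
This contradicts the choice of $\gamma$ and proves the first assertion.

Since $\lambda P$ consists of periods, we get $P\subseteq H+W^\perp$. The remaining assertions follow. ∎

### 4.3. Rigidity

A facet of $\mathsf C$ may leave no trace in $\delta_z$, because the corner of $\theta_P$ along it may be cancelled. The next lemma controls such facets. Let $Z\subseteq\mathsf C$ be the polytope on which $\delta_z|_{\mathsf C}$ is maximal.

**Lemma 4.4.** *Let $q\in R$, and let $E\subseteq V$ be nonempty and locally finite with $E+q=E$. Suppose that $\theta_E-\theta_P$ is concave in a neighborhood in $V^*$ of almost every point of $F_q$. Then:*

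1. *every shortest vector of $E$ is orthogonal to $q$;*
2. *if $E=z+P$, then $\lambda q\in Z-Z$.*

*Proof.* We first show:

$(*)$ For every $c\in F_q$, some minimizer of $f_c$ on $E$ is orthogonal to $q$.

For almost every $c\in F_q$, the minimizers on $P$ are $0$ and $q$, and those on $E$ lie on a line parallel to $q$. By strict convexity, the latter are $\sigma$ and $\sigma+tq$ for some $t\ge0$. Also $t\le1$, since $\sigma+q\in E$. For small $u\in V^*$, the function $(\theta_E-\theta_P)(c+u)$ is affine plus
$$(t-1)\min\{0,\langle u,q\rangle\}.$$
Concavity forces $t=1$. Then (2.2) and $f_c(q)=0$ give $Q(\sigma,q)=0$. The condition in $(*)$ is closed in $c$, so it holds on all of $F_q$.

(1) Take $c=-\lambda q/2$ and a minimizer $\sigma\perp q$. Let $p$ be a shortest vector of $E$. Comparing $f_c(\sigma)$ with $f_c(p)$ and $f_c(p+q)$ gives $Q(\sigma)\le Q(p)-|Q(p,q)|$. Hence $Q(p,q)=0$.

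(2) Let $c$ maximize $\delta_z$ on $F_q$. Let $T$ be the set of minimizers of $f_c$ on $z+P$ that are orthogonal to $q$. For $c'\in\mathsf C$ we have
$$\delta_z(c')\le\delta_z(c)+\min_{\sigma\in T}\langle c'-c,\sigma\rangle.\tag{4.2}$$
If $c'\in F_q$ is near $c$, its minimizers are among those of $c$, so $(*)$ gives equality in (4.2).

By (2.2) and (2.4), $c+\lambda\sigma\in F_q$ for all $\sigma\in T$. Let $\tau$ be the shortest vector in the convex hull of $T$, so that $Q(\tau,\sigma)\ge Q(\tau)$ for $\sigma\in T$. For small $t>0$, we have $c+t\lambda\tau\in F_q$ and
$$\delta_z(c+t\lambda\tau)\ge\delta_z(c)+tQ(\tau).$$
Thus $\tau=0$, and (4.2) shows that $c\in Z$. Finally, $c+\lambda q\in\mathsf C$ by (2.4), so $c+\lambda q\in Z$ by periodicity. ∎

**Theorem 4.5.** *Let $Q_1,Q_2$ be inner products on $V$. Suppose that $\delta^1_z(c+e)-\delta^2_z(c)$ is independent of $c$, for some $e\in V^*$. Then $Q_1$ and $Q_2$ have the same set $S$ of strict vectors in $z+P$, and $Q_1=Q_2$ on the span $W$ of $S$.*

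*Proof.* By Lemma 4.2(3), the sets $S$, $H$ and $W$ are the same for both inner products. We may take $z\in S\subseteq W$. The orthogonal splittings in Proposition 4.3 give
$$\delta^i_z=\theta^i_{z+H}-\theta^i_H.\tag{4.3}$$
The right side depends only on $Q_i|_W$ and $c|_W$. We may therefore assume that $W=V$ and $H=P$. Comparing periods then gives
$$\lambda_1P=\lambda_2P=:\Gamma.$$

Let $\Gamma_0\subseteq\Gamma$ be the subgroup generated by $\lambda_1(R_1\setminus R_2)$ and $\lambda_2(R_2\setminus R_1)$. We will show that $\Gamma_0=0$. If $q\in R_i\setminus R_j$, then no facet of $\mathsf C_j$ is parallel to $F^i_q$, since relevant vectors are primitive. Hence:

$(\dagger)$ For $q\in R_i\setminus R_j$, any translate of a function $\theta^j_E-\theta^j_P$ is concave near almost every point of $F^i_q$.

*Step 1. Let $\Gamma'$ be a subgroup with $\Gamma_0\subseteq\Gamma'\subseteq\Gamma$, and put $R_i'=\{p\in R_i:\lambda_ip\notin\Gamma'\}$. Then $R_1'=R_2'$, and $Q_1(p)=Q_2(p)$ for all $p$ in this set.*

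By the definition of $\Gamma_0$, both sets lie in $R_1\cap R_2$. Given $p\in R_i'$, apply Lemma 2.1 to $Q_j$, the subgroup $\lambda_j^{-1}\Gamma'$, and $r=\lambda_j^{-1}\lambda_ip\in P$. We obtain $p'\in R_j'$ with
$$Q_j(p')\le Q_j(r,p')=Q_i(p,p').$$
Both $p$ and $p'$ are relevant for $Q_i$. So one of the following holds:

- (a) $p'=p$, and hence $p\in R_j'$ and $Q_j(p)\le Q_i(p)$;
- (b) $Q_j(p')<Q_i(p')$ and $Q_j(p')<Q_i(p)$.

Call a pair $(p,i)$ *bad* if $p\in R_i'$ and $Q_i(p)<Q_j(p)$, and call $Q_i(p)$ its size. In case (b), the pair $(p',j)$ is bad, of size less than $Q_i(p)$. A bad pair cannot satisfy (a), so it produces a smaller bad pair. By finiteness there are no bad pairs, and therefore (b) never occurs. Thus (a) holds for both $i$ and every $p\in R_i'$, which proves Step 1.

*Step 2. Put $P_0=\{p\in P:\langle\Gamma_0,p\rangle=0\}$. Then $P=\lambda_1^{-1}\Gamma_0\oplus P_0$, and this sum is $Q_1$-orthogonal.*

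Orthogonality is clear. Let $\Gamma'=\Gamma_0+\lambda_1P_0$, and suppose that $\Gamma'\ne\Gamma$. Put
$$E_i=P\setminus\lambda_i^{-1}\Gamma',\qquad\kappa_i=\theta^i_{E_i}-\theta^i_P.$$
The function $\kappa_i$ is nonnegative and $\Gamma'$-periodic. The set $R'=R_1'=R_2'$ is nonempty by Lemma 2.1, and $\psi=\theta^i_{R'}$ is independent of $i$ by Step 1. We claim that
$$\kappa_i(c)=\max\Bigl\{0,\ \sup_{m\in\Gamma'}\psi(c+m)\Bigr\}.\tag{4.4}$$

For $r\in E_i$, Lemma 2.1 gives $p\in R'$ with
$$f^i_c(r)\ge f^i_c(p)+f^i_c(r-p)\qquad\text{for all }c.\tag{4.5}$$
Hence $\kappa_i\ge\psi$, which gives "$\ge$" in (4.4). If $\kappa_i(c)>0$, the minimum of $f^i_c$ on $P$ is attained in $\lambda_i^{-1}\Gamma'$. By (2.4), $c+m\in\mathsf C_i$ for some $m\in\Gamma'$. Then $\kappa_i(c)=\theta^i_{E_i}(c+m)\le\psi(c+m)$. This proves (4.4), and so $\kappa_1=\kappa_2$.

Let $p$ be a shortest vector of $R'$. By Step 1 and (4.5) with $c=0$, it is a $Q_i$-shortest vector of $E_i$ for both $i$. For $q\in R_i\setminus R_j$ we have $E_i+q=E_i$. Since $\kappa_i=\kappa_j$, observation $(\dagger)$ and Lemma 4.4(1) give $\langle\lambda_iq,p\rangle=0$. Thus $p\in P_0$, and $\lambda_1p\in\Gamma'$. This contradicts $p\in R_1'$.

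*Step 3. We have $\Gamma_0=0$.*

The function $\delta^i_z$ attains its maximum exactly on $Z_i+\Gamma$, and these two sets are translates of each other. So each $Z_i$ is covered by finitely many translates of $Z_j$. Consequently $Z_1-Z_1$ and $Z_2-Z_2$ span the same subspace. By the hypothesis, $(\dagger)$ and Lemma 4.4(2), this subspace contains $\Gamma_0$.

Let $V=V'\oplus V_0$ be the decomposition from Step 2, where $V'$ is spanned by $P'=\lambda_1^{-1}\Gamma_0$. Write $z=z'+z_0$ accordingly. On $V^*=V'^*\times V_0^*$ we have
$$\delta^1_z(c',c_0)=\delta_{z'}(c')+\delta_{z_0}(c_0),\qquad Z_1=Z'\times Z_0,$$
where the right sides are formed from $(P',Q_1)$ and $(P_0,Q_1)$. Since $\Gamma_0$ spans $V'^*\times0$, the polytope $Z'$ has full dimension in $V'^*$. So $0$ is a slope of $\delta_{z'}$. This forces $z'\in P'$, and hence $\delta_{z'}=0$. All elements of $V'^*\times0$ are then periods of $\delta^1_z$. As $\Gamma$ is discrete, $V'=0$.

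*Step 4.* Apply Step 1 with $\Gamma'=0$. It gives $R_1=R_2$ and $Q_1(p)=Q_2(p)$ for all relevant $p$. Hence $\mathsf C_1=\mathsf C_2$ and $F^1_p=F^2_p$. Comparing the centers of these facets gives $\lambda_1p=\lambda_2p$. The relevant vectors span $V$, so $Q_1=Q_2$. ∎

### 4.4. Proof of Theorem 3.1 (2)

Let $Y=W/(P\cap W)$ be exceptional. Let $\pi_1,\pi_2,\pi$ be the orthogonal projections onto $W$ for $Q_1,Q_2,Q$. Since $Q_1|_W=Q_2|_W$, we have $2\pi=\pi_1+\pi_2$, and so
$$\iota_Y=1-2\pi=1-\pi_1-\pi_2.$$
For $v\in\lambda^{-1}M$,
$$Q_1(2\pi v,\cdot)|_W=(\lambda v)|_W\in M|_W.$$
As $Q_1|_Y$ is principal, this gives $2\pi v\in P\cap W$. So the isometry $\iota_Y$ preserves $P$ and every coset $\lambda^{-1}b+P$. It therefore descends to $X$ and preserves every $\vartheta_b$.

Conversely, suppose that $\varphi_Q(x)=\varphi_Q(y)$ and $z=x-y\notin P$. Let $S,H,W$ be attached to $Q_1$ and $z+P$. After changing $x$ by an element of $P$, we may assume that $z\in W$. By (2.3),
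$$\theta^i_P(c+\lambda_iz)-\theta^i_P(c)=\delta^i_z(c)-f^i_c(z).$$
Substituting in (2.6) gives
$$\Theta_{c,m}(x)-\Theta_{c,m}(y)=\delta^1_z(\lambda_1y+c+m)+\delta^2_z(\lambda_2y-c)-Q(y,z)-\tfrac12Q(z).$$
By (2.5), this is independent of $c$ and $m$. Lemma 4.2(1) gives $\delta^2_z(\lambda_2y-c)=-\delta^2_z(c-\lambda_2x)$. With $e=\lambda_1y+\lambda_2x$, we conclude that
$$\delta^1_z(c+e+m)-\delta^2_z(c)\quad\text{is independent of }c\in V^*\text{ and }m\in M.\tag{4.6}$$

In particular, $M$ consists of periods of $\delta^1_z$. Proposition 4.3 gives
$$M|_W\subseteq(\lambda_1H)|_W\subseteq M|_W.$$
Thus $M|_W$ is a lattice in $W^*$, and its dual $N\cap W$ is a lattice in $W$. So $Y=W/H$ is a tropical abelian subvariety on which $Q_1$ is principal. By Theorem 4.5, $Q_1|_W=Q_2|_W$. Hence $Y$ is exceptional.

Now (4.3) gives $\delta^1_z=\delta^2_z$. This function is bounded, so the constant in (4.6) is zero and $e$ is a period. Since $e|_W=Q_1(\pi_1y+\pi_2x,\cdot)|_W$, Proposition 4.3 gives $\pi_1y+\pi_2x\in H$. Using $\pi_1y=\pi_1x-z$, we obtain
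$$y=x-z\equiv x-\pi_1x-\pi_2x=\iota_Y(x)\pmod P.$$

It remains to see that the set $G$ of all $\iota_Y$ is a group. It is finite, since it consists of isometries of the lattice $P$. For $g,g'\in G$, the product $gg'$ preserves $\varphi_Q$. By what we have proved, $X$ is the union of the closed subgroups $\ker(gg'-g'')$ with $g''\in G$. One of them must equal $X$, so $gg'\in G$. Every element of $G$ has square $1$, and hence $G\cong(\mathbb Z/2)^r$. ∎

### 4.5. Proof of Theorem 3.2 (2)

Let $z=x-y\notin P$. For $b\in M$, formula (2.3) gives
$$\vartheta_b(x)-\vartheta_b(y)=\delta_z(\lambda y+b)-f_{\lambda y}(z).$$
It suffices to show that $\delta_z$ takes both signs on every coset of $M$.

The slopes of $\delta_z$ are nonzero. By Lemma 4.2(1), it therefore has a maximum $a>0$, attained at some $c^*\in\mathsf C$, and its minimum is $-a$. Put $t=\mu(Q)<\frac12$. By concavity on $\mathsf C$,
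$$\delta_z\ge(1-t)a-ta>0\qquad\text{on }(1-t)c^*+t\mathsf C.$$
Every coset of $M$ meets this translate of $t\mathsf C$. Every coset also meets its image under $c\mapsto-\lambda z-c$, where $\delta_z<0$. ∎

## 5. Proof of the unimodularity

Call $x\in V$ *general* if, for every $b$, the minimum defining $\vartheta_b(x)$ is attained at a single vector $v_b$. The general points form a dense open set. Near such a point, $\vartheta_b$ is affine with slope $\lambda v_b$. These slopes represent all classes of $M/\lambda P$, and (2.4) gives
$$\{\lambda v_b\}_b=\{m\in M:\lambda x+m\in\mathsf C\}.\tag{5.1}$$

Let $\Delta(x)\subseteq M$ be generated by their differences. It is the image of the transpose of the linear part of $\varphi_Q$ at $x$. So $\varphi_Q$ is unimodular as soon as $\Delta(x)=M$ for a dense set of general points.

### 5.1. Proof of Theorem 3.1 (1)

Let $x$ be general. After excluding countably many hyperplanes, we may assume the following for $i=1,2$ and all $p\in R_i$: the polytope $\lambda x-F^i_p$ lies in no hyperplane spanned by a facet of the corner locus of $\theta^j_P$.

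Fix $i$ and $p\in R_i$. We can then choose $c_i$ in the relative interior of $F^i_p$ such that $\theta^j_P$ is affine near $c_j=\lambda x-c_i$. Put $c=c_1-\lambda_1x$. For small $u\in V$,
$$\Theta_{c,0}(x+u)=\theta^1_P(c_1+\lambda_1u)+\theta^2_P(c_2+\lambda_2u)$$
is an affine function plus $\min\{0,\langle\lambda_ip,u\rangle\}$. By Theorem 2.2, its two slopes are among the $\lambda v_b$. Hence $\lambda_ip\in\Delta(x)$.

The relevant vectors generate $P$, so $\Delta(x)\supseteq\lambda_1P+\lambda_2P\supseteq\lambda P$. Since $\Delta(x)$ also surjects onto $M/\lambda P$, it equals $M$. ∎

### 5.2. Proof of Theorem 3.2 (1)

Put $K=\frac12\mathsf C$. Its $M$-translates form a locally finite closed cover of the connected space $V^*$. Hence $M$ is generated by the elements $m$ with $K\cap(K+m)\ne\emptyset$.

Let $x$ be general, and let $m$ be such an element. Choose $c\in K$ with $c-m\in K$, and choose $m'\in M$ with $\lambda x-c+m'\in K$. Then $\lambda x+m'$ and $\lambda x+m'-m$ both lie in $K+K=\mathsf C$. By (5.1), $m\in\Delta(x)$. Thus $\Delta(x)=M$. ∎

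## 6. Faithful tropicalization of the canonical skeleton

Let $\tilde L$ be an ample line bundle on $A$, with polarization $Q$ on $\Sigma$. Identify $\Sigma$ with $X=V/P$, translated as in Subsection 2.3. We use two known results.

- The tropicalization of every nonzero section of $\tilde L$ is a theta function for $Q$ ([FRSS, Theorem 4.7]; see [KY1, §9.1]).
- Up to an additive constant, each $\vartheta_b$ is the tropicalization of a section of $\tilde L$ ([KY1, Corollary 9.8]).

**Lemma 6.1.** *Suppose that $\tilde L$ is basepoint free. If $\varphi_Q$ is unimodular (resp. a faithful embedding), then $\tilde L$ admits a unimodular (resp. faithful) tropicalization. Conversely, if some sections of $\tilde L$ define an injective map on $\Sigma$, then $\varphi_Q$ is injective.*

*Proof.* Lift the $\vartheta_b$, and add further sections until there are no common zeros. Adding piecewise $\mathbb Z$-affine coordinates preserves both unimodularity and injectivity. For the converse, (2.5) shows that no sections separate two points in the same fiber of $\varphi_Q$. ∎

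*Proof of Theorem 1.3.* Combine Lemma 6.1 with Theorem 3.2. ∎

*Proof of Theorem 1.1.* We recall why $\tilde L_1\otimes\tilde L_2$ is basepoint free. Choose effective divisors $D_i\in|\tilde L_i|$ and a point $a\in A(k)$. The isogeny $A\to\operatorname{Pic}^0(A)$ attached to $\tilde L_i$ maps $D_i-a$ onto a proper closed subset. So for general $\alpha\in\operatorname{Pic}^0(A)$ there are $a_1,a_2\in A(k)$ with
$$t_{a_1}^*\tilde L_1\cong\tilde L_1\otimes\alpha,\qquad t_{a_2}^*\tilde L_2\cong\tilde L_2\otimes\alpha^{-1},\qquad a+a_i\notin D_i.$$
The divisor $t_{a_1}^*D_1+t_{a_2}^*D_2$ belongs to $|\tilde L_1\otimes\tilde L_2|$ and avoids $a$. The theorem now follows from Lemma 6.1 and Theorem 3.1. ∎

*Proof of Corollary 1.2.* For a product of at least three ample line bundles, (2.1) gives $\deg(Q|_Y)\ge3^{\dim Y}$. So condition (4) of Theorem 1.1 holds, which proves (1).

For (2), it suffices to show that a subvariety $Y=W/(P\cap W)$ on which a polarization $Q_1$ is principal is a direct factor of $(X,Q_1)$. Let $\pi_1$ be the orthogonal projection onto $W$. The lattices $P\cap W$ and $N\cap W$ are dual under $Q_1$, and $Q_1(P,N)\subseteq\mathbb Z$. Hence $\pi_1P\subseteq P\cap W$ and $\pi_1N\subseteq N\cap W$. Both $P$ and $N$ therefore split along $W\oplus W^\perp$. ∎
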